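\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Og}{\Omega}
\newcommand{\eg}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{center}
{\LARGE\em Strong Solutions of Degenerate or Singular Strongly Coupled Elliptic Systems: Which Mean Oscillations Must Be Small?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the existence of strong solutions to strongly coupled elliptic systems of $m$ equations with quadratic growth in the gradient, assuming a priori that some function $K(u)$ of the solution has small mean oscillation. No spectral gap and no restriction on the dimension are needed, and $K$ may be far from invertible. It is enough that the fibres of $K$, including those at infinity, contain neither a surface nor arbitrarily long curves of bounded curvature. The condition on curves is necessary for the underlying estimate. In particular, $m-1$ scalar quantities suffice, while $m-2$ smooth ones never do. A system without strong solutions shows that the hypothesis on oscillations cannot be omitted.
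\end{abstract}

\section{Introduction}

Let $\Og\subset\RR^n$, $n\ge2$, be a smooth bounded domain and let $m\ge2$. We study the problem
\begin{equation}\label{e1}
\left\{\begin{array}{l}-\Div(A(x,u)Du)=\hat f(x,u,Du)\quad\text{in }\Og,\\[2pt]
u=0\ \text{ or }\ \partial_\nu u=0\quad\text{on }\partial\Og,\end{array}\right.
\end{equation}
for $u:\Og\to\RR^m$. The $m\times m$ matrix $A$ acts on each partial derivative of $u$, as it does in cross diffusion models. A \emph{strong solution} is a solution with $u\in C(\bar\Og)$, $Du\in L^\infty_{loc}(\Og)$ and $D^2u\in L^2_{loc}(\Og)$. The ellipticity constant of $A$ may tend to zero or to infinity as $|u|\to\infty$.

For bounded solutions, it is well known that small mean oscillation of $u$ leads to H\"older estimates \cite{Gius,AS}. It is also known that such estimates are tied to Liouville theorems \cite{GN,Kaw,Mei}. D.~Le \cite{LeJFA,Le} developed an existence theory which does not presuppose boundedness. In \cite{Le}, smallness is required of the BMO norm of $K(u)$, where $K:\RR^m\to\RR^m$ has an invertible derivative. The main result there, \cite[Theorem 2.1]{Le}, uses the pair
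\begin{equation}\label{K0}
K_0(u)=\big|\log|U|\big|\,\frac U{|U|},\quad \log(\lambda_0+|u|),\qquad\text{where }U=[\lambda_0+|u_i|]_{i=1}^m .
\end{equation}
It also assumes an energy bound, several integrability conditions, and the spectral gap condition $C_*<n/(n-2)$ on the ellipticity ratio $C_*$ of $A$. For quadratic growth, the technical theorem behind it requires $n\le3$. The later works \cite{Le23a,Le23b} on parabolic systems still use a spectral gap, for $A$ or for its diagonal blocks, and smallness for the whole vector $u$. The preprint \cite{Le24} announces that this smallness is automatic for bounded solutions of regular parabolic systems. We do not use that claim, and Theorem~\ref{nothm}\,b) shows that no uniform statement of this kind holds for \eqref{e1}.

Our results go further in three directions.
\begin{itemize}
\item We remove the spectral gap, the restriction on $n$, the energy bound and all conditions on derivatives of $\hat f$.
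\item We determine which maps $K$ yield a priori estimates. The answer is exact if $m=2$, and for all $m$ if the fibres of $K$ are reasonably regular. One direction in $\RR^m$ may be left completely uncontrolled.
\item We show that the hypothesis on oscillations cannot be deleted, even for bounded solutions.
\end{itemize}

Put $\jb u=(1+|u|^2)^{1/2}$. Our structural conditions are the following.
\begin{description}
\item[A)] $A\in C^1(\Og\times\RR^m)$, and there are a continuous function $\lambda>0$ and a constant $C_1$ with
\[A(x,u)\xi\cdot\xi\ge\lambda(u)|\xi|^2,\qquad |A_x(x,u)|+\jb u|A_u(x,u)|\le C_1\lambda(u).\]
\item[F)] $\hat f$ is a Carath\'eodory function, and for some continuous $f\ge0$
\[|\hat f(x,u,p)|\le C_1\lambda(u)\big(\jb u^{-1}|p|^2+\jb u\big)+f(u).\]
\end{description}
They follow from the conditions A), AR), F), AF) of \cite{Le} (with $\lambda_0>0$), for both linear and quadratic growth.

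The first improvement comes from a simple observation: multiplication by $A^{-1}$ turns \eqref{e1} into a differential inequality for $\Delta u$. The second lies deeper. A blow-up argument of the classical kind produces an entire solution with values in a fibre of $K$. When the fibres are not discrete, this solution is not obviously constant, and a new Liouville theorem is needed.

Section~\ref{res} contains the statements. The Liouville theorem is proved in Section~\ref{liou} and the a priori estimate in Section~\ref{tech}. The main results are derived in Section~\ref{proofs}. Some elementary facts are left to Section~\ref{app}.

\section{Preliminaries and Main Results}\label{res}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on fixed data, and $a\sim b$ if also $b\lesssim a$. With $g_B$ the average of $g$ over $B$, let
\[[g]_R=\sup\Big\{\frac1{|B|}\int_B|g-g_B|\,dx:\ B\subset\Og\text{ is a ball of radius at most }R\Big\}.\]
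A \emph{curve} is a $C^{1,1}$ map $\gamma$ on an interval, with $|\gamma'|=1$. It need not be injective. Its length is the length of the interval, and its curvature is at most $\kappa$ if $|\gamma''|\le\kappa$ a.e. A \emph{surface} is a nonempty two-dimensional $C^1$ submanifold, however small.

The geometry adapted to A) and F) is that of the embeddings
\[J(u)=\Big(\log\jb u,\frac u{\jb u}\Big),\qquad J_\infty(v)=\Big(\log|v|,\frac v{|v|}\Big)\]
of $\RR^m$ and $\RR^m\setminus\{0\}$ into $\RR^{m+1}$. Let $\cU\subset\RR^m$ be closed and let $K:\cU\to\RR^N$ be continuous. The set $\cU$ records what is known about the range of solutions, and may be all of $\RR^m$. For any sequences $a_j\in\RR^{m+1}$ and $c_j\in\RR^N$ we call
\begin{equation}\label{fibre}
E=\big\{\lim_j\,(J(u_j)-a_j):\ u_j\in\cU,\ K(u_j)-c_j\to0\big\}
\end{equation}
a \emph{limit fibre} of $K$. Up to translation, it lies in the image under $J$ of an ordinary fibre $K^{-1}(c)$, or in the image under $J_\infty$ of a fibre at infinity (Lemma~\ref{fiblem}). We consider two conditions on the limit fibres $E$.
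\begin{description}
\item[K.1)] For every $E$ and every $\kappa$, the curves in $E$ of curvature at most $\kappa$ have bounded length.
\item[K.2)] No $E$ contains a surface.
\end{description}

Let $\theta=0$ for the Dirichlet condition and $\theta=1$ for the Neumann condition. Keeping the boundary condition of \eqref{e1}, we consider the family
\begin{equation}\label{fam}
-\Div(A(x,\sigma u)Du)+\theta(1-\sigma)\lambda(\sigma u)u=\hat f(x,\sigma u,\sigma Du),\qquad\sigma\in[0,1].
\end{equation}
For $\theta=0$ this is the family of \cite{Le}. In the Neumann case an extra term is needed. Without it, a nonzero constant $\hat f$ gives no solution for any $\sigma$, so that every a priori hypothesis holds vacuously.

\begin{theorem}\label{main}
Assume A), F), K.1), K.2), and let $r>n/2$. There is $\eg_0>0$, depending only on $\Og,m,r,C_1$ and $K$, with the following property. Suppose that, for some $C_0,R_0>0$, every strong solution $u$ of \eqref{fam} takes values in $\cU$ and satisfies
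\begin{equation}\label{hyp}
\Big\|\frac{f(\sigma u)}{\lambda(\sigma u)\jb u}\Big\|_{L^r(\Og)}\le C_0,\qquad [K(u)]_{R_0}\le\eg_0,\qquad\theta\min_{\bar\Og}|u|\le C_0 .
\end{equation}
Then \eqref{e1} has a strong solution, which lies in $W^{2,q}(\Og)$ for all $q<\infty$.
\end{theorem}

\begin{corol}\label{examples}
Theorem~\ref{main} applies in each of the following cases.
\begin{description}
\item[a)] $\cU=\RR^m$ and $K$ is the pair \eqref{K0}, where $\lambda_0>0$ and either $m=2$ or $\sqrt m\,\lambda_0\ge1$.
\item[b)] $\cU=\RR^m$ and, with $|u|_1=\sum|u_i|$,
\[K(u)=\Big(\log(1+|u|_1),\frac{u_1}{1+|u|_1},\dots,\frac{u_{m-2}}{1+|u|_1}\Big)\in\RR^{m-1}.\]
\item[c)] $\cU$ is compact, and $K(u)=(u_1,\dots,u_{m-1})$ or $K(u)=U/|U|$.
\end{description}
\end{corol}

For two equations, b) asks for control of the single scalar $\log(1+|u_1|+|u_2|)$.

\begin{rem}
Case a) is the setting of \cite[Theorem 2.1]{Le}. The BMO norm used there includes an $L^1$ norm, which gives the last condition in \eqref{hyp}. The first condition follows from the assumptions $f\lesssim(1+|u|)|f_u|$ and $|f_u|/\lambda\in L^r$ of that paper, read at the argument $\sigma u$ of the coefficients. If $f$ has polynomial growth, it also follows from the smallness assumed there and the John--Nirenberg inequality. The restriction on $\lambda_0$ is not stated in \cite{Le}, but the a priori estimate fails without it; see Remark~\ref{sharprem}.
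\end{rem}

We turn to the optimality of our conditions on $K$. Solutions of \eqref{fam} will be seen to satisfy
\begin{equation}\label{ineq}
|\Delta u|\le C_2\jb u^{-1}|Du|^2+V(x)\jb u,\qquad\|V\|_{L^r(\Og)}\le C_0,
\end{equation}
with a possibly larger $C_0$. Conversely, a solution of \eqref{ineq} with bounded $V$ solves a system satisfying A) and F), with $A=I$ and $\hat f$ equal to a bounded function of $x$ times $\jb u^{-1}|p|^2+\jb u$.

Fix $r>n/2$ and one of the two boundary conditions. We call $K$ \emph{effective} if for every $C_2$ there is $\eg_0>0$ such that, for all $C_0,R_0>0$, the following holds: the maps $J(u)$ are equicontinuous on $\bar\Og$ as $u$ ranges over the $\cU$-valued functions in $W^{2,r}(\Og)$ which satisfy the boundary condition, \eqref{ineq} and $[K(u)]_{R_0}\le\eg_0$.

\begin{theorem}\label{char}
If K.1) and K.2) hold, then $K$ is effective. Conversely, an effective $K$ satisfies K.1) in each of these situations:
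\begin{description}
\item[i)] $\cU=\RR^m$, $K\circ J^{-1}$ is uniformly continuous, and the boundary condition is Neumann's;
\item[ii)] $\cU$ is compact (a ball centred at $0$, in the Dirichlet case).
\end{description}
Suppose in addition that $m=2$, or that every limit fibre is a countable union of $C^2$ submanifolds. Then, in these situations, $K$ is effective if and only if K.1) holds.
\end{theorem}

\begin{rem}\label{sharprem}
A closed $C^2$ curve can be traversed repeatedly. So $K$ is not effective if one of its fibres contains such a curve (apply ii) to the restriction of $K$ to a compact set). This happens in the following cases.
\begin{itemize}
\item $K\in C^2(\RR^m;\RR^N)$ and $N\le m-2$. Near a point of maximal rank the fibres are $C^2$ manifolds of dimension at least two. Thus the number $m-1$ in Corollary~\ref{examples} is optimal.
\item $m=2$ and $K(u)=\log(1+|u|)$. The corners of the $\ell^1$ sphere are therefore essential in b).
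\item $K$ is the pair \eqref{K0}, with $m\ge3$ and $\sqrt m\,\lambda_0<1$. On $\{|U|=1\}$ we have $K_0=0$, and $|u|$ is constant on small circles of this set centred on the diagonal.
\end{itemize}
\end{rem}

One would of course prefer to assume nothing about oscillations. This is impossible.

\begin{theorem}\label{nothm}
{\bf a)} Let $m=2$, $A=I$, and let $\Og$ and $n\ge2$ be arbitrary. There is a smooth $\hat f(u,p)$, satisfying F) with $\lambda=1$ and $f=0$, such that the strong solutions of the Dirichlet problems \eqref{fam} are uniformly bounded, but \eqref{e1} has no strong solution.

{\bf b)} Let $n\ge3$ and $m=2n$. There are a smooth bounded $A(u)$ satisfying A) with constant $\lambda$, and maps $u_t\in C_c^\infty(\Og;\RR^m)$, $t\ge1$, such that $u_t$ and $\Div(A(u_t)Du_t)$ are uniformly bounded, while $\inf_t\,[u_t]_R>0$ for every $R>0$.
\end{theorem}

Three limitations should be stated. Theorem~\ref{char} characterizes the a priori estimate; we do not produce an unsolvable system for each ineffective $K$. For $m\ge3$ it leaves open those maps which satisfy K.1) but have a rough surface in a limit fibre. Finally, $U/|U|$ is not effective on $\RR^m$ for the Neumann condition, since its fibres contain rays. We do not know whether an additional integral bound on $u$ would compensate for this.

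\section{A Liouville theorem for maps with thin image}\label{liou}

If $\gamma:\RR\to\RR^d$ is a curve of curvature at most $\kappa$, then $v(x)=\gamma(x_1)$ satisfies
\begin{equation}\label{entire}
|\Delta v|\le\kappa|Dv|^2 .
\end{equation}
For a circle this is the classical example of Heinz \cite{Heinz}. We show that such curves are the only obstruction to a Liouville theorem for maps of rank one.

\begin{theorem}\label{liouthm}
Let $H$ be $\RR^n$ or an open half-space, and let $\kappa>0$. Let $v:\bar H\to\RR^d$ be a nonconstant Lipschitz solution of \eqref{entire} which lies in $W^{2,q}_{loc}(\bar H)$ for all $q<\infty$. If $H$ is a half-space, assume that $v$ is constant on $\partial H$ or that $\partial_\nu v=0$ there. Then $v(\bar H)$ contains a surface, or it contains arbitrarily long curves of curvature at most $\kappa$.
\end{theorem}

Related rigidity results are known for particular equations. A harmonic map of rank one has its image in a geodesic \cite{Sam}, and \cite{AAK} treats rank one maps with tangential Laplacian. Here there is only an inequality, and the image may branch.

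In the next two lemmas, $v$ is as in the theorem with $H=\RR^n$, and $Z=\{Dv=0\}$. The first lemma follows a familiar pattern. It uses three published results.
\begin{enumerate}
\item A $C^1\cap W^{2,2}_{loc}$ vector-valued solution of $|\Delta v|\le C(|v|+|Dv|)$ on a connected open set vanishes identically if it vanishes to infinite order at one point \cite{Aro}.
\item If $\Delta g=O(|x|^\beta)$ near $0$, with $\beta>0$ not an integer, then $Dg=DP+O(|x|^{\beta+1})$ for a harmonic polynomial $P$ of degree less than $\beta+2$ \cite{CF}.
\item For any set $S$, $\limsup_{\rho\to0}\rho^{-s}\cH^s_\infty(S\cap B_\rho(x))>0$ at $\cH^s$-almost every $x\in S$ \cite[2.10.19]{Fed}.
\end{enumerate}

\begin{lemma}\label{crit}
$\cH^{n-1}(Z)=0$.
\end{lemma}

\begin{proof}
Take a point of $Z$ as the origin. We have $|\Delta v|\le C|Dv|$ and $Dv=O(|x|^{1/2})$. Apply the second result to each component, with $\beta=\frac12,\frac32,\dots$ in turn, for as long as the polynomials obtained are constant. By the first result, applied to $v-v(0)$, this process stops. Hence
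\[Dv=DP+o(|x|^{k-1})\]
for a nonzero homogeneous harmonic polynomial map $P$ of some degree $k\ge2$. For small $\rho$, the set $\rho^{-1}Z\cap\bar B_1$ therefore lies in any given neighbourhood of the compact set $\{DP=0\}\cap\bar B_1$. The critical set of a nonconstant harmonic polynomial has dimension at most $n-2$. So $\rho^{1-n}\cH^{n-1}_\infty(Z\cap B_\rho)\to0$. This holds at every point of $Z$, and the third result gives the claim.
\end{proof}

\begin{lemma}\label{struct}
If $\operatorname{rank}Dv\le1$ everywhere, there are a Lipschitz unit vector field $\tau:\RR^n\to\RR^d$ and a Lipschitz function $\phi$, in $W^{2,q}_{loc}$ for all $q<\infty$, such that
\begin{equation}\label{tauphi}
D_\alpha v=\tau D_\alpha\phi,\qquad|D\tau|\le\kappa|D\phi|,\qquad|\Delta\phi|\le\kappa|D\phi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Near a point outside $Z$, write $D_\alpha v=b_\alpha\tau$ with $|\tau|=1$ and $\tau,b\in W^{1,q}$. Since $D_\alpha\tau\perp\tau$, the identity $D_\beta D_\alpha v=D_\alpha D_\beta v$ splits into
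\[D_\beta b_\alpha=D_\alpha b_\beta,\qquad b_\alpha D_\beta\tau=b_\beta D_\alpha\tau .\]
The second relation gives $D_\alpha\tau=b_\alpha h$ for a vector $h\perp\tau$. Then $\Delta v=(\Div b)\tau+|b|^2h$, and \eqref{entire} yields
\begin{equation}\label{hb}
|h|\le\kappa,\qquad|\Div b|\le\kappa|b|^2 .
\end{equation}

The projection $\Pi=\tau\otimes\tau$ is well defined on $\RR^n\setminus Z$, and $|D\Pi|\le2\kappa\|Dv\|_\infty$ there. By Lemma~\ref{crit}, almost every line in any given direction misses $Z$. So $\Pi$ extends to a Lipschitz map from $\RR^n$ into the projective space of rank one projections. As $\RR^n$ is simply connected, this map lifts to a Lipschitz unit vector field $\tau$.

Now $b_\alpha=\tau\cdot D_\alpha v$ is globally defined, bounded and in $W^{1,q}_{loc}$. The relations above hold almost everywhere. Thus $b=D\phi$ for some $\phi$, and \eqref{hb} gives \eqref{tauphi}.
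\end{proof}

The next lemma is the key step. It shows that a nonconstant $\phi$ varies by arbitrarily large amounts along single gradient lines.

\begin{lemma}\label{flow}
Let $\phi:\RR^n\to\RR$ be Lipschitz, in $W^{2,q}_{loc}$ for all $q<\infty$, with $|\Delta\phi|\le\kappa|D\phi|^2$. If $\phi$ increases by at most $\ell$ along every solution of $\dot x=D\phi(x)$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
Let $b=D\phi$. The hypothesis says that $\int|b|^2dt\le\ell$ along every trajectory of $b$. Fix a ball $B_R$, with any centre, and put $T=R^2$ and $L=\ell+1$. Denote mollification by a subscript $\eg$, and let $X_t$ be the flow of $b_\eg$.

Consider the trajectories of $b_\eg$ on $[0,T]$ which meet $B_R$. By the Arzel\`a--Ascoli theorem they subconverge to trajectories of $b$ as $\eg\to0$. Hence, for small $\eg$, all of them satisfy
\[\int_0^T|b_\eg|^2dt\le L,\qquad\int_0^T|\Div b_\eg|\,dt\le\kappa\int_0^T(|b|^2)_\eg\,dt\le\kappa L .\]
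By the Cauchy--Schwarz inequality, each has length at most $R\sqrt L$. So the set $S=\bigcup_{0\le t\le T}X_{-t}(B_R)$ lies in the concentric ball of radius $R(1+\sqrt L)$. By Liouville's formula, $\det DX_t\le e^{\kappa L}$ on $S$ for $0\le t\le T$. A change of variables gives, for these $t$,
\[\int_{B_R}|b_\eg|^2dx\le e^{\kappa L}\int_S|b_\eg(X_t(x))|^2dx .\]
Integrating in $t$, we get $T\int_{B_R}|b_\eg|^2dx\le e^{\kappa L}L|S|$. Letting $\eg\to0$,
\[\int_{B_R}|D\phi|^2dx\le C(n,\kappa,\ell)R^{n-2}\quad\text{for every ball }B_R .\]

By the Poincar\'e and John--Nirenberg inequalities, there are $\beta,C>0$ such that $\int_Be^{\beta|\phi-\phi_B|}dx\le C|B|$ for all balls $B$. The functions $e^{\pm\kappa\phi}$ are subharmonic. The local maximum principle, which holds with any positive exponent \cite[Theorem 9.20]{GT}, then gives $\sup_{\frac12B}|\phi-\phi_B|\le C$, with $C$ independent of $B$. Thus $\phi$ is bounded.

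A bounded subharmonic function $z$ on $\RR^n$ satisfies $z(x)\le z_{B_R(x)}=z_{B_R(0)}+o(1)$ as $R\to\infty$. Hence its averages over $B_R(0)$ tend to $\sup z$. Taking $z=e^{\pm\kappa\phi}$, we find that the averages of both $\sup\phi-\phi$ and $\phi-\inf\phi$ tend to zero. So $\sup\phi=\inf\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouthm}]
If $Dv$ has rank at least two at some point of $H$, then $v$ embeds a small two-dimensional disc, and the image contains a surface. Assume therefore that the rank is at most one, and that all curves of curvature at most $\kappa$ in $v(\bar H)$ have length at most $\ell$.

If $H$ is a half-space, extend $v$ to $\RR^n$ by even reflection in the Neumann case, and by odd reflection about its boundary value in the other case. The extension has the same regularity, has rank at most one, and satisfies \eqref{entire}. Let $\tau$ and $\phi$ be given by Lemma~\ref{struct}.

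Let $\dot x=D\phi(x)$ and $s(t)=\phi(x(t))$, so that $\dot s=|D\phi|^2$. By \eqref{tauphi},
\[\frac d{dt}v(x(t))=\tau(x(t))\dot s,\qquad\Big|\frac d{dt}\tau(x(t))\Big|\le\kappa\dot s .\]
The second bound is valid on every trajectory, as one sees by mollifying $\tau$ and using the continuity of $D\phi$. Hence $v(x(t))=\gamma(s(t))$ for a curve $\gamma$ of curvature at most $\kappa$, whose length is the increase of $\phi$.

If $v(\RR^n)=v(\bar H)$, this increase is at most $\ell$. In the case of odd reflection, $\phi$ is constant on $\partial H$, so a trajectory is at rest between any two visits to $\partial H$. It thus consists of at most two pieces, each in one closed half-space. The images of the two half-spaces are congruent, so the increase is at most $2\ell$. By Lemma~\ref{flow}, $\phi$ is constant. Then so is $v$, a contradiction.
\end{proof}

\section{The main technical theorem}\label{tech}

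\begin{theorem}\label{techthm}
Assume K.1) and K.2), and let $r>n/2$ and $C_2>0$. There is $\eg_0>0$ such that for all $C_0,R_0>0$ one can find $M$ with the following property. If $u\in W^{2,r}(\Og)$ takes values in $\cU$ and satisfies the boundary condition of \eqref{e1}, the inequality \eqref{ineq} and $[K(u)]_{R_0}\le\eg_0$, then $w=J(u)$ satisfies
\begin{equation}\label{est}
\osc_\Og w+\|Dw\|_{L^{2r}(\Og)}+\|D^2w\|_{L^r(\Og)}\le M .
\end{equation}
\end{theorem}

Since $r>n/2$, the space $W^{2,r}(\Og)$ embeds compactly in $C(\bar\Og)\cap W^{1,2r}(\Og)$. The chain rule and \eqref{Jprop} show that $w\in W^{2,r}(\Og)$ and
\begin{equation}\label{wineq}
|\Delta w|\le\kappa|Dw|^2+|V|,\qquad w=0\ \text{ or }\ \partial_\nu w=0\ \text{ on }\partial\Og,
\end{equation}
where $\kappa$ depends only on $C_2$ and the dimensions.

We first record the standard estimate at a scale where the oscillation is small. Write $\Og_\rho(x)=\Og\cap B_\rho(x)$.

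\begin{lemma}\label{small}
Let $q>n/2$. There are $\delta,\rho_0\in(0,1)$ and $C$, depending only on $\Og,m,q,\kappa$, with the following property. Let $w\in W^{2,q}(\Og)$ satisfy \eqref{wineq}, let $\rho\le\rho_0$, and suppose that $|w(x)-w(y)|<\delta$ whenever $|x-y|<\rho$. Then for all $x\in\bar\Og$
\[\|D^2w\|_{L^q(\Og_\rho(x))}+\|Dw\|^2_{L^{2q}(\Og_\rho(x))}\le C\big(\rho^{n/q-2}+\|V\|_{L^q(\Og)}\big).\]
\end{lemma}

\begin{proof}
Let $S=\sup_x\|D^2w\|_{L^q(\Og_\rho(x))}$, which is finite. If $\rho_0$ is small, the oscillation of $w$ on $\Og_{4\rho}(x)$ is at most $C\delta$, and this set is covered by a bounded number of sets $\Og_\rho(y)$. The local $L^q$ estimate for the Laplacian \cite{ADN} and the Gagliardo--Nirenberg inequality \cite{Nir} give
\begin{align*}
\|D^2w\|_{L^q(\Og_\rho(x))}&\le C\big(\|\Delta w\|_{L^q(\Og_{2\rho}(x))}+\delta\rho^{n/q-2}\big),\\
\|Dw\|^2_{L^{2q}(\Og_{2\rho}(x))}&\le C\delta\big(S+\delta\rho^{n/q-2}\big).
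\end{align*}
Both are applied to $w$ minus a value it takes on the closure of $\Og_{2\rho}(x)$. In the Dirichlet case this value is $0$ if $B_{2\rho}(x)$ meets $\partial\Og$. With \eqref{wineq} we obtain
\[S\le C\kappa\delta S+C\big(\rho^{n/q-2}+\|V\|_{L^q(\Og)}\big).\]
Choose $\delta$ with $C\kappa\delta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{techthm}]
Take $\delta,\rho_0$ from Lemma~\ref{small} with $q=r$. Let $\rho(w)$ be the least distance between points $x,y\in\bar\Og$ with $|w(x)-w(y)|\ge\delta$, or $\infty$ if there are no such points. By the lemma and a covering argument, a positive lower bound for $\rho(w)$ implies \eqref{est}.

Suppose the theorem fails. Then for each $j$ there are constants $C_{0,j},R_j$ for which, with $\eg_0=1/j$, no such lower bound exists. We can therefore choose $u_j$ and $w_j=J(u_j)$, with corresponding $V_j$, such that $\rho_j=\rho(w_j)$ satisfies
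\[[K(u_j)]_{R_j}\le1/j,\qquad\rho_j\to0,\qquad\rho_j/R_j\to0,\qquad\rho_j^{2-n/r}\|V_j\|_{L^r(\Og)}\to0 .\]
Let $x_j$ be one of two points realizing $\rho_j$. Put
\[a_j=w_j(x_j),\qquad v_j(y)=w_j(x_j+\rho_jy)-a_j,\qquad y\in\Og^j=\rho_j^{-1}(\Og-x_j).\]
Then $v_j(0)=0$, and $|v_j|\ge\delta$ at some point of the unit sphere.

\emph{The limit.} Along a subsequence, $\Og^j$ converges to $H$, which is $\RR^n$ or a half-space. In the second case we compose with the rescaled boundary charts, which tend to the identity in $C^2_{loc}$. By Lemma~\ref{small}, the norms of $D^2v_j$ in $L^r$ and of $Dv_j$ in $L^{2r}$ on unit balls are bounded, uniformly in $j$ and in the centre. So a subsequence converges to some $v$ on bounded subsets of $\bar H$: uniformly, strongly in $W^{1,2r}$, and weakly in $W^{2,r}$. The limit is nonconstant and satisfies \eqref{entire}. If $H$ is a half-space, then $v$ is constant on $\partial H$ or $\partial_\nu v=0$ there.

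Reflect $v$ across $\partial H$ if necessary. If $Dv$ is bounded in $L^q$ on unit balls, with $q>n$, then $\Delta v$ is bounded in $L^{q/2}$ on unit balls. Interior estimates improve $1/q$ to $2/q-1/n$ while the latter is positive. They give every finite exponent if it is zero, and a bound for $Dv$ if it is negative. Starting from $q=2r$, finitely many steps show that $v$ is Lipschitz and lies in $W^{2,q}_{loc}$ for all $q<\infty$. Thus Theorem~\ref{liouthm} applies to $v$.

\emph{The image of the limit.} Fix a ball $B^0\Subset H$. Let $k_j(y)=K(u_j(x_j+\rho_jy))$ and $c_j=(k_j)_{B^0}$. Every compact subset of $H$ lies in a ball $B$ with $B^0\subset B\Subset H$. For large $j$, the ball $x_j+\rho_jB$ lies in $\Og$ and has radius at most $R_j$. Hence
\[\frac1{|B|}\int_B|k_j-c_j|\,dy\le\Big(1+\frac{|B|}{|B^0|}\Big)\frac1j .\]
After passing to a further subsequence, $k_j-c_j\to0$ a.e.\ in $H$. So, for almost every $y$, the point $v(y)$ belongs to the limit fibre $E$ defined by $a_j$ and $c_j$. Since $E$ is closed and $v$ is continuous, $v(\bar H)\subset E$. By Theorem~\ref{liouthm}, $E$ violates K.1) or K.2), a contradiction.
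\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Expanding the divergence, we write \eqref{fam} as $-\Delta u=G_\sigma(x,u,Du)$, where
\[G_\sigma(x,u,p)=A^{-1}\Big[\hat f(x,\sigma u,\sigma p)-\theta(1-\sigma)\lambda(\sigma u)u+\sum_\alpha\big(A_{x_\alpha}+\sigma A_u[p_\alpha]\big)p_\alpha\Big].\]
Here $A$ and its derivatives are evaluated at $(x,\sigma u)$. We have $|A^{-1}|\le1/\lambda(\sigma u)$, $\sigma\jb u\le\jb{\sigma u}\le\jb u$, and $|p|\le\jb u^{-1}|p|^2+\jb u$. So A) and F) give
\begin{equation}\label{G}
|G_\sigma(x,u,p)|\le C_2\big(\jb u^{-1}|p|^2+\jb u\big)+\frac{f(\sigma u)}{\lambda(\sigma u)},
\end{equation}
with $C_2$ depending only on $C_1$ and the dimensions. Take $\eg_0$ from Theorem~\ref{techthm}.

Fix $q>n$. For $u\in\mathbf X=C^1(\bar\Og;\RR^m)$, let $T_\sigma u\in W^{2,q}(\Og)$ be the solution $v$ of
\[-\Delta v+v=G_\sigma(x,u,Du)+u\]
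with the given boundary condition. By dominated convergence and the compact embedding $W^{2,q}\subset C^1$, the map $(\sigma,u)\mapsto T_\sigma u$ is continuous and compact. Its fixed points solve \eqref{fam} and have bounded Laplacian. So they have second derivatives in every $L^s$, $s<\infty$, and are strong solutions.

Let $u$ be a fixed point. By \eqref{G} and \eqref{hyp}, Theorem~\ref{techthm} applies and gives \eqref{est}. The Dirichlet condition, or the last condition in \eqref{hyp}, then bounds $w=J(u)$ and hence $u$. Now \eqref{G} shows that $V$ in \eqref{wineq} can be taken uniformly bounded. Also, \eqref{est} provides a uniform modulus of continuity for $w$, since $2r>n$. Lemma~\ref{small}, with the exponent $q$, bounds $w$ in $W^{2,q}(\Og)$. So all fixed points lie in a fixed open ball of $\mathbf X$.

The map $T_0$ is affine. Testing with $u$ shows that $-\Div(A(x,0)Du)+\theta\lambda(0)u=0$ has only the zero solution. Hence the linear part of $I-T_0$ is invertible, and the Leray--Schauder degree of $I-T_0$ on that ball is $\pm1$. By homotopy invariance, $T_1$ has a fixed point.
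\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
We use Lemma~\ref{fiblem}.

a) A nonzero value of $K_0$ determines $U/|U|$ and leaves at most two choices for $|U|$. So it is taken at finitely many points. If $\sqrt m\,\lambda_0\ge1$, the value $0$ is taken at most at $u=0$. If $m=2$, the relations $|U|=1$ and $|u|=\text{const}$ fix $|u|_1$ and $|u|$, which again leaves finitely many points. On a fibre at infinity all the $|v_i|$ are constant. Thus every limit fibre is finite.

b) On a fibre, finite or at infinity, the quantities $|v|_1,v_1,\dots,v_{m-2}$ are constant. So the fibre lies in the boundary of a square, or is a single point.

c) There are no fibres at infinity, and each fibre lies in finitely many segments.

In b) and c), a $C^1$ path with nonvanishing velocity in a finite union of segments cannot turn. It runs monotonically along one line. This gives K.1), and K.2) is clear.
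\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The first assertion follows from \eqref{est}. For the converse, suppose that a limit fibre contains arbitrarily long curves $\gamma$ of curvature at most $\kappa$, where we may assume $\kappa\ge1$. We claim that for each $L\ge1$ there is a $C^{1,1}$ map $g:[-L,L]\to\cU$ with
\begin{equation}\label{gprop}
|g'|\sim\jb g,\qquad|g''|\lesssim\jb g,\qquad\osc K\circ g\le\frac1L,\qquad|J(g(1/\kappa))-J(g(0))|\ge\frac1{4\kappa},
\end{equation}
and with constants independent of $L$.

Take $\gamma$ defined on $[-L,L]$, and note that $|\gamma(1/\kappa)-\gamma(0)|\ge1/(2\kappa)$. Translate it as in Lemma~\ref{fiblem}. If it lies in $J(K^{-1}(c))$, put $g=J^{-1}\circ\gamma$ and use \eqref{Jprop}.

Otherwise we are in situation i), and $\gamma=J_\infty\circ g_0$, where $g_0$ takes values in a fibre at infinity with sequences $t_j,c_j$. Then $|g_0'|=|g_0|$ and $|g_0''|\lesssim|g_0|$. Moreover, $J(t_jg_0)-(\log t_j,0)\to\gamma$ uniformly. The uniform continuity of $K\circ J^{-1}$ shows that the functions $K(t_jg_0)-c_j$ are equicontinuous and tend to zero pointwise, hence uniformly. So $g=t_jg_0$ satisfies \eqref{gprop} for large $j$. The claim is proved.

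Choose $\psi\in C^\infty(\bar\Og)$ which equals $1$ near $\partial\Og$, changes sign, and is harmonic near its zero set. A suitable radial function in a small ball will do. Then $|\Delta\psi|\le C|\psi|$. For $t\ge1$ let $\phi_t=\operatorname{arsinh}(t\psi)$. From
\[\cosh\phi_t\,\Delta\phi_t+\sinh\phi_t\,|D\phi_t|^2=t\Delta\psi\]
we get $|\Delta\phi_t|\le|D\phi_t|^2+C$. Take $g$ from \eqref{gprop} with $L=t+\max|\phi_t|$, and put $u_t=g(\phi_t)$. Then
\[|\Delta u_t|\lesssim\jb{u_t}(|D\phi_t|^2+1)\lesssim\jb{u_t}^{-1}|Du_t|^2+\jb{u_t}.\]
Also $u_t$ is constant near $\partial\Og$, and $\osc K(u_t)\to0$ as $t\to\infty$. The distance between the sets $\{\phi_t=0\}$ and $\{\phi_t=1/\kappa\}$ tends to zero. By \eqref{gprop}, the maps $J(u_t)$ are not equicontinuous. So $K$ is not effective for the Neumann condition.

In the Dirichlet case, multiply $u_t$ by a fixed cutoff function which vanishes on $\partial\Og$ and equals $1$ outside a collar on which $\psi=1$. As $\cU$ is a ball centred at $0$, the new maps are $\cU$-valued and are uniformly smooth in the collar. They satisfy \eqref{ineq} uniformly, and $[K(u_t)]_{R_0}\le\eg_0$ for suitable $R_0$ and all large $t$. The conclusion is the same.

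For the last assertion we show that K.1) implies K.2). If $m=2$, a limit fibre lies in a smooth two-dimensional manifold, and any surface in the fibre is open in that manifold. If a countable union of $C^2$ submanifolds contains a surface, one of them has dimension at least two. In both cases a limit fibre containing a surface contains a closed $C^2$ curve, which violates K.1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nothm}\,a)]
The idea is to force solutions to stay near a circle. There the angle obeys a scalar equation of the type $\Delta\vartheta=L(1+|D\vartheta|^2)$, which is known to be unsolvable for large $L$ \cite{KK}.

Let $h,\chi:[0,\infty)\to[0,1]$ be smooth. Require $h=1$ near $0$, $h=0$ on $[\frac12,\infty)$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Og$, and fix $L\ge20$ with $3L^2>4\mu_1$. With $P=u+e_1$, $P^\perp=(-P_2,P_1)$ and $z=|P|^2$, define
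\[\hat f(u,p)=\frac{1-h(z)}z\,|p|^2P-L\chi(z)(1+|p|^2)P^\perp .\]
This function is smooth and satisfies F) with $\lambda=1$ and $f=0$.

\emph{The uniform bound.} Let $u$ be a strong solution of \eqref{fam}, and now put $P=\sigma u+e_1$ and $z=|P|^2$. Then
\[\Delta z=2\big(1-\sigma+\sigma h(z)\big)|DP|^2\ge0,\]
and $z=1$ on $\partial\Og$. So $z\le1$ and $\sigma|u|\le2$. Since $|\Delta u|\le C(1+\sigma^2|Du|^2)$, we obtain
\[\Delta|u|^2\ge2(1-2C\sigma)|Du|^2-2C|u| .\]
If $2C\sigma\le1$, the maximum principle gives $\sup|u|^2\lesssim\sup|u|$. Otherwise $|u|\le4C$. In both cases $u$ is bounded independently of $\sigma$.

\emph{Nonexistence.} Let $\sigma=1$, and let $j$ be the vector field with components $P^\perp\cdot D_\alpha P$. Then
\[\Delta z=2h|DP|^2,\quad\Div j=Lz(1+|DP|^2),\quad|j|^2\le z|DP|^2,\quad|Dz|^2\le4z|DP|^2 .\]
Put $y=(\frac34-z)_+$ and $X=-zyDz+y^2j$. The field $X$ is in $W^{1,2}$ and has compact support in $\Og$. On $\{y>0\}$,
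\[\Div X=(z-y)|Dz|^2-2zyh|DP|^2-2yDz\cdot j+Lzy^2(1+|DP|^2).\]
On this set we have
\[z-y=\tfrac34-2y\ge\tfrac14-2y^2,\qquad h\le4y,\qquad2y|Dz||j|\le\tfrac14|Dz|^2+4y^2|j|^2 .\]
Therefore, almost everywhere in $\Og$,
\[\Div X\ge(L-8-8-4)zy^2|DP|^2+Lzy^2\ge Lzy^2 .\]
Integration gives $zy^2\equiv0$, so $z$ omits the interval $(0,\frac34)$. By continuity, $z\ge\frac34$ in $\Og$.

Finally, test the equation for $j$ with $\eta^2$, where $\eta\in C_c^\infty(\Og)$:
\[L\int_\Og\eta^2z(1+|DP|^2)\,dx=-2\int_\Og\eta D\eta\cdot j\,dx\le L\int_\Og\eta^2z|DP|^2dx+\frac1L\int_\Og|D\eta|^2dx .\]
Hence $\frac34L^2\int\eta^2\le\int|D\eta|^2$ for all such $\eta$. This contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nothm}\,b)]
We use a smooth version of a logarithmic spiral, an idea due to Frehse \cite{Fre}. Identify $\RR^{2n}$ with $\mathbb C^n$. With $\varrho=|x|$ and $\omega=x/\varrho$, let
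\[v(x)=(1+\varrho^2)^{(i-1)/2}x=\zeta(\varrho)\,\omega,\qquad s=|v|^2=\frac{\varrho^2}{1+\varrho^2}.\]
Then $\varrho\zeta'=q(s)\zeta$, where $q(s)=1-s+is$, and $\varrho s'=2s(1-s)$. Define
\[p(s)=1+\frac{is}2,\qquad a=\frac pq,\qquad c=\frac{p\,(n-2+q)+is(1-s)}{n-1}.\]
We have $a(0)=c(0)=1$. For $0\le s\le1$ and $n\ge3$,
\[\operatorname{Re}a=\frac{1-s+s^2/2}{|q|^2}\ge\frac12,\qquad(n-1)\operatorname{Re}c=n-1-s-\frac{s^2}2\ge\frac12 .\]
For $u\in\mathbb C^n$ and $s=|u|^2$, put
\[A(u)\xi=c(s)\xi+\frac{a(s)-c(s)}s\Big(\sum_k\xi_k\bar u_k\Big)u .\]
This map is smooth in $u$. It multiplies by $a$ on $\mathbb Cu$ and by $c$ on the Hermitian complement, so it is positive definite near $\{|u|\le1\}$. Interpolating with the identity outside this ball, we obtain A) with constant $\lambda$.

Now $A(v)D_\alpha v=\varrho^{-1}p\zeta\,\omega_\alpha\omega+c\zeta D_\alpha\omega$ and $\Delta\omega=-(n-1)\varrho^{-2}\omega$. Hence
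\[\Div(A(v)Dv)=\varrho^{-2}\big[(n-2)p+is(1-s)+pq-(n-1)c\big]v=0 .\]
Assume $0\in\Og$, and take $\eta\in C_c^\infty(\Og;[0,1])$ equal to $1$ near $0$. Put $u_t(x)=\eta(x)v(tx)$, so that $|u_t|\le1$. The expression $\Div(A(u_t)Du_t)$ vanishes near $0$. It is uniformly bounded elsewhere, because $|D^kv(x)|\lesssim|x|^{-k}$. For large $t$, the mean oscillation of $u_t$ on $B_{1/t}(0)$ equals that of $v$ on $B_1(0)$, which is positive. For bounded $t$, $[u_t]_R$ is bounded below by continuity, since $u_t$ is nonconstant near $0$.
\end{proof}

\section{Appendix}\label{app}

The map $J$ is a smooth proper embedding with $J(0)=0$. A direct computation gives
\[|J_u(u)\xi|^2=\jb u^{-2}|\xi|^2-\jb u^{-6}(u\cdot\xi)^2 .\]
Since $|u|^2\le\frac14\jb u^4$, it follows that
\begin{equation}\label{Jprop}
\frac34\frac{|\xi|^2}{\jb u^2}\le|J_u(u)\xi|^2\le\frac{|\xi|^2}{\jb u^2}.\qquad\text{Also,}\quad|J_{uu}(u)|\lesssim\frac1{\jb u^2}.
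\end{equation}
As $t\to\infty$, $J(tv)-(\log t,0)\to J_\infty(v)$ locally uniformly for $v\ne0$.

For sequences $t_j\to\infty$ and $c_j\in\RR^N$, the corresponding \emph{fibre at infinity} is
\[F=\{v\ne0:\ v=\lim u_j/t_j,\ u_j\in\cU,\ K(u_j)-c_j\to0\}.\]

\begin{lemma}\label{fiblem}
Every limit fibre $E$ is closed. If $E\neq\emptyset$, a translate of $E$ lies in $J(K^{-1}(c))$ for some $c$, or in $J_\infty(F)$ for some fibre at infinity $F$. Only the first case occurs if $\cU$ is compact.
\end{lemma}

\begin{proof}
A point $e$ belongs to $E$ exactly when the distance from $(e,0)$ to the set $\{(J(u)-a_j,K(u)-c_j):u\in\cU\}$ tends to zero. These distances are $1$-Lipschitz in $e$, so $E$ is closed.

Let a sequence $u_j^0$ define a point of $E$. Passing to a subsequence can only enlarge $E$, so we may assume that one of the following two cases occurs.

In the first case $u_j^0\to u^0$. Then $a_j$ has a limit $a$, and $c_j\to c=K(u^0)$. As $J$ is proper and $K$ is continuous, $E+a\subset J(K^{-1}(c))$.

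In the second case $t_j=|u_j^0|\to\infty$ and $u_j^0/t_j$ converges. Then $a_j-(\log t_j,0)$ has a limit $a$. If $u_j$ defines $e\in E$, then $J(u_j)-(\log t_j,0)\to e+a$. This means that $u_j/t_j$ tends to some $v\ne0$ with $J_\infty(v)=e+a$. So $E+a\subset J_\infty(F)$.
\end{proof}

\end{document}
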